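\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal weights in the Dunkl setting]
{Optimal weights for harmonic analysis operators in Dunkl settings
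with multiplicities of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20 (primary), 42B25, 33C52 (secondary)}
\keywords{Dunkl Laplacian, negative multiplicity, heat kernel, Muckenhoupt weight,
maximal operator, Riesz transform, square function, multiplier}

\begin{abstract}
We study the Dunkl Laplacian of an arbitrary finite reflection group. The real
multiplicity function is only required to give a locally finite measure, so the heat
kernel may change sign. For $1\le p<\infty$ we find all weights, symmetric or not, for
which the heat maximal operator is bounded on weighted $L^p$ (of weak type when $p=1$),
and all weights for which the Riesz transforms are. In general these two classes differ
from each other and from $A_p$. On the second class we also bound mixed $g$-functions,
Lusin area integrals and multipliers of Laplace and Laplace--Stieltjes transform type.
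\end{abstract}

\maketitle

\section{Introduction}

Castro and Szarek \cite[Theorem 2.1]{CS} proved weighted $L^p$ and weak type $(1,1)$
bounds for six families of operators attached to the Dunkl Laplacian: the heat maximal
operator, mixed $g$-functions, multipliers of Laplace and of Laplace--Stieltjes transform
type, Riesz transforms of all orders and mixed Lusin area integrals. Their multiplicity
function may be negative, but the reflection group must be $\mathbb Z_2^n$ and the weight
must be a reflection invariant $A_p$ weight. Here we remove the restriction on the group,
still allowing negative multiplicities, and we replace the hypothesis on the weight by a
weaker one which is both sufficient and necessary.

A general reference for Dunkl operators is \cite{Ro}. Let $R\subset\RR$ be a reduced root
system, not necessarily crystallographic or spanning, with $|\alpha|^2=2$ for
$\alpha\in R$, and let $R_+$ be a positive subsystem. We write
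$\alpha(x)=\langle\alpha,x\rangle$. The reflections $\sigma_\alpha x=x-\alpha(x)\alpha$
generate a finite group $G$. A $G$-invariant function
$\lambda\colon R\to\mathbb R$ determines the commuting operators
\[
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}\lambda_\alpha\,\alpha(\xi)\,
\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)},\qquad \xi\in\RR,
\]
the Dunkl Laplacian $\Delta=-\sum_jT_j^2$, where $T_j=T_{e_j}$, and the measure
\[
dw(x)=w(x)\,dx,\qquad w(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2\lambda_\alpha}.
\]
We call $\lambda$ \emph{admissible} if $w$ is locally integrable. Without this
assumption Muckenhoupt classes cannot be defined. For $G=\mathbb Z_2^n$ it gives the range
$(-1/2,\infty)^n$ of \cite{CS}, and for the symmetric group $S_n$ it means
$\lambda>-1/n$. Roots with $\lambda_\alpha=0$ affect neither $T_\xi$ nor $w$, and the
other roots again form a root system. We discard the former, so from now on
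\emph{$\lambda_\alpha\neq0$ for all $\alpha\in R$}. The empty root system corresponds to
classical Fourier analysis.

For general $G$ and $\lambda\ge0$ the unweighted theory is well developed. See \cite{TX}
for maximal operators, \cite{AS,HLLW} for Riesz transforms, \cite{DH3} for square
functions and \cite{DH2,CLWW} for multipliers. Gaussian bounds for the heat kernel were
found in \cite{ADH} and refined by Dziuba\'nski and Hejna \cite{DH1,DH4}. These bounds rest
on R\"osler's positive integral representation of the kernel. No such representation exists
once some $\lambda_\alpha$ is negative, because the kernel then takes negative values
(Lemma~\ref{lem:lower}). For negative multiplicities we know of no earlier $L^p$ bounds
for these operators outside the product case.

Weighted bounds for general $G$ and $\lambda\ge0$ appear in \cite{MP,Mu} for invariant
weights. Chen and Han \cite{CH} use an $A_p$ condition on orbits of balls, which by
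Lebesgue differentiation forces the weight to be comparable to an invariant one. Measures
without symmetry are allowed by Guo, Li, Wick and Wu \cite{GLWW}, who characterize the
two-weight $L^2$ inequality for the Poisson integral, $\lambda\ge0$, by testing conditions.
They also cite related work on Riesz transforms and square functions, which we have not seen.

Our result is Theorem~\ref{thm:main}. It says that the only requirement besides the
$A_p$ condition is a power bound for the change in the mass of a ball under one reflection.
The critical power is $2p$ for the maximal operator and $p$ for the Riesz transforms.
To our knowledge this is new even for $G=\mathbb Z_2^n$ and $\lambda>0$.

The proof has three main ingredients. Positivity is replaced by a Sobolev inequality,
obtained by localizing to root subsystems. Off-diagonal decay comes from a system of
differential equations for the heat kernel along an orbit. For $\lambda\ge0$ this system is
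\cite[(3.5)]{DH1}, and the idea of iterating it along chains of reflections is taken from
\cite{DH4}. Finally, a lemma on factorizations into reflections turns the result of the
iteration into a bound that can be matched with the condition on the weight.

Section~\ref{sec:main} states the theorem and reduces it to five propositions.
Section~\ref{sec:L2} develops the $L^2$ theory for admissible multiplicities.
Upper and lower kernel bounds occupy Section~\ref{sec:ker}. Section~\ref{sec:w} derives
the weighted inequalities and their converses.

\textbf{Notation.} We write $B(x,r)$ for Euclidean balls, $e$ for the identity of $G$,
$\Sch$ for the Schwartz class and $\N=\{0,1,\dots\}$. Moreover,
\begin{align*}
V(x,r)&=w(B(x,r)), & d(x,y)&=\min_{g\in G}|x-gy|, &
\delta(x)&=\min_{\alpha\in R}|\alpha(x)|,\\
N&=n+2\sum_{\alpha\in R_+}\lambda_\alpha, & \gamma&=2\sum_{\alpha\in R_+}|\lambda_\alpha|, &
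T^M&=T_1^{M_1}\cdots T_n^{M_n}.
\end{align*}
The form $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\CC^n$, and $\av f_B$ is
the $dw$-average of $f$ over $B$. A weight is an a.e.\ positive function
$W\in L^1_{\rm loc}(dw)$, and $W(B)=\int_BW\,dw$. The Muckenhoupt class of
$(\RR,dw,|\cdot|)$ is denoted by $A_p$. Thus $W\in A_p$, $1\le p<\infty$, if and only if
\begin{equation}\label{Ap}
\av f_B^p\,W(B)\lesssim\int_Bf^p\,W\,dw
\end{equation}
for all balls $B$ and bounded $f\ge0$. The positive constants $c,C$, and those implicit in
$\lesssim$ and $\simeq$, may depend on $n,R,\lambda,p,W$ and the operator in question, but
not on points, scales or functions.

\section{Preliminaries and main results}\label{sec:main}

The following facts are classical for $\lambda\ge0$, see \cite{dJ,Ro}.

\begin{pro}\label{pro:D}
Let $\lambda$ be admissible and put $c_\lambda=\int e^{-|x|^2/2}\,dw(x)$.
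\begin{itemize}
\item[(a)] For $y\in\CC^n$ the system $T_jf=y_jf$, $1\le j\le n$, $f(0)=1$, has exactly one
entire solution $E(\cdot,y)$. The function $E$ is entire on $\CC^n\times\CC^n$, real on
$\RR\times\RR$, and
\[
E(x,y)=E(y,x)=E(gx,gy),\qquad E(sx,y)=E(x,sy),\qquad g\in G,\ s\in\CC.
\]
\item[(b)] The Dunkl transform $Df(z)=c_\lambda^{-1}\int f(x)E(x,-iz)\,dw(x)$ is a bijection
of $\Sch$ and extends to a unitary operator on $L^2(dw)$. One has $D^{-1}f(x)=Df(-x)$ and
$D(T_jf)=iz_jDf$ for $f\in\Sch$.
\item[(c)] The heat semigroup $H_tf=D^{-1}(e^{-t|z|^2}Df)$ has the kernel
\begin{equation}\label{heat}
h_t(x,y)=c_\lambda^{-1}(2t)^{-N/2}e^{-(|x|^2+|y|^2)/(4t)}E\big(x,y/(2t)\big)
\end{equation}
with respect to $dw$, and $\int h_t(x,y)\,dw(y)=1$.
\end{itemize}
\end{pro}

We consider the same operators as \cite{CS}. Below $K\in\N$ and $M\in\N^n$.
\begin{itemize}
\item[(1)] The maximal operator $H_*f=\sup_{t>0}|H_tf|$.
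\item[(2)] The mixed $g$-functions
$g_{K,M}(f)=\|\partial_t^KT^MH_tf\|_{L^2(t^{2K+|M|-1}dt)}$, where $K+|M|>0$.
\item[(3)] The multipliers $f\mapsto D^{-1}(\mathfrak mDf)$ with
$\mathfrak m(z)=|z|^2\int_0^\infty e^{-t|z|^2}\Phi(t)\,dt$ and $\Phi\in L^\infty$.
\item[(4)] The multipliers with $\mathfrak m(z)=\int_{(0,\infty)}e^{-t|z|^2}d\nu(t)$, where
$\nu$ is a complex Borel measure.
\item[(5)] The Riesz transforms $\Ri_Mf=D^{-1}\big((iz)^M|z|^{-|M|}Df\big)$, where $|M|>0$.
\item[(6)] The mixed Lusin area integrals, defined for $K+|M|>0$ by
\[
S_{K,M}(f)(x)=\bigg(\iint_{|z-x|<\sqrt t}t^{2K+|M|-1}
|\partial_t^KT^MH_tf(z)|^2\,\frac{dw(z)\,dt}{V(x,\sqrt t)}\bigg)^{1/2}.
\]
\end{itemize}
(In \cite{CS} the last normalization uses cubes, which is equivalent by doubling.)

We call an operator \emph{$(p,W)$-bounded} if it is bounded on $L^p(Wdw)$ when
$1<p<\infty$, and from $L^1(Wdw)$ to $L^{1,\infty}(Wdw)$ when $p=1$. The inequality is
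required on the dense subspace $L^2(dw)\cap L^p(Wdw)$. When $W\in A_p$, the kernel
\eqref{heat} defines (1), (2) and (6) on all of $L^p(Wdw)$, and our bounds hold there.

For $\kappa\in\{1,2\}$ let $A_{p,\kappa}$ be the class of all $W\in A_p$ such that
\begin{equation}\label{refl}
W\big(B(\sigma_\alpha x,r)\big)\lesssim
\Big(1+\frac{|\alpha(x)|}{r}\Big)^{\kappa p}\,W\big(B(x,r)\big),
\qquad \alpha\in R,\ x\in\RR,\ r>0.
\end{equation}
Every $G$-invariant $A_p$ weight lies in $A_{p,1}$, and $A_{p,1}\subset A_{p,2}\subset A_p$.

\begin{thm}\label{thm:main}
Let $G$ be any finite reflection group, $\lambda$ an admissible multiplicity,
$1\le p<\infty$ and $W$ a weight on $\RR$.
\begin{itemize}
\item[(a)] The maximal operator $H_*$ is $(p,W)$-bounded if and only if $W\in A_{p,2}$.
In that case the multipliers \emph{(3)}, \emph{(4)} and the square functions $g_{K,0}$,
$S_{K,0}$ are also $(p,W)$-bounded.
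\item[(b)] The Riesz transforms $\Ri_{e_1},\dots,\Ri_{e_n}$ are all $(p,W)$-bounded if and
only if $W\in A_{p,1}$. In that case all the operators \emph{(1)--(6)} are $(p,W)$-bounded.
\end{itemize}
\end{thm}

Thus $A_{p,1}$ is exactly the class of weights for which the conclusion of
\cite[Theorem 2.1]{CS} holds.

The proof is organized around the quantity
\[
\Lambda_g(x,r)=\max\Big\{\prod_{i=1}^l\Big(1+\frac{|\alpha_i(x)|}{r}\Big)^{-1}:
\ l\ge0,\ \alpha_i\in R,\ g=\sigma_{\alpha_1}\cdots\sigma_{\alpha_l}\Big\},\qquad g\in G.
\]
In particular $\Lambda_e=1$. The maximum is attained with $l<|G|$, since the factors between
two equal partial products can be deleted. We call such a factorization \emph{optimal}. Put
\begin{align*}
\K^\kappa_r(x,y)&=\frac1{V(x,r)}\sum_{g\in G}\Lambda_g(x,r)^\kappa\,e^{-c|gx-y|^2/r^2},\\
\M_\kappa f(x)&=\max_{g\in G}\,\sup_{r>0}\,\Lambda_g(x,r)^\kappa\av{|f|}_{B(gx,r)}.
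\end{align*}
An upper bound by $\K^\kappa_r$ is meant to hold for some $c>0$. If $\K^\kappa$ occurs on
both sides of an estimate, then for each $c$ on the left there is a suitable $c$ on the right.

Let $Q_t=t^{K+|M|/2}\partial_t^KT^MH_t$ and let $q_t(x,y)$ be its kernel. Set
$I_j=[4^j,4^{j+1})$ for $j\in\mathbb Z$, and fix a smooth $\varphi$ with
$\chi_{B(0,1)}\le\varphi\le\chi_{B(0,2)}$. To (2), (3), (5) and (6) we attach linear operators
$\T_j$ with values in a Hilbert space $\B$:
\begin{align*}
&(2)& \T_jf(x)&=\{\chi_{I_j}(t)Q_tf(x)\}_{t}, & \B&=L^2(dt/t);\\
&(3)& \T_jf(x)&=-\int_{I_j}\Phi(t)Q_tf(x)\,\frac{dt}t\quad(K=1,\ M=0), & \B&=\CC;\\
&(5)& \T_jf(x)&=\frac1{\Gamma(|M|/2)}\int_{I_j}Q_tf(x)\,\frac{dt}t\quad(K=0), & \B&=\CC;\\
&(6)& \T_jf(x)&=\Big\{\chi_{I_j}(t)\,\varphi\Big(\frac{x-z}{\sqrt t}\Big)Q_tf(z)\Big\}_{z,t},
& \B&=L^2\Big(\frac{dw(z)\,dt}{tV(z,\sqrt t)}\Big).
\end{align*}
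Write $\T^{(l)}=\sum_{|j|\le l}\T_j$. Besides Proposition~\ref{pro:D}, the theorem needs four
statements. From here on $\lambda$ is always admissible.

\begin{pro}\label{pro:L2}
In each of the four cases, $\T^{(l)}$ is bounded from $L^2(dw)$ to $L^2_\B(dw)$, uniformly
in $l$.
\end{pro}

\begin{pro}\label{pro:ker}
Let $K\in\N$ and $M\in\N^n$. Put $\kappa=2$ if $M=0$, and $\kappa=1$ otherwise. Then
\[
|q_t(x,y)|+\sqrt t\,|\nabla_{x,y}q_t(x,y)|\lesssim\K^\kappa_{\sqrt t}(x,y),
\qquad x,y\in\RR,\ t>0.
\]
\end{pro}

\begin{pro}\label{pro:suff}
Let $\kappa\in\{1,2\}$, $1\le p<\infty$ and $W\in A_{p,\kappa}$.
\begin{itemize}
\item[(a)] The operator $\M_\kappa$ is $(p,W)$-bounded.
\item[(b)] Let $\T=\sum_j\T_j$ be a finite sum of integral operators whose kernels $k_j$ are
$C^1$ functions with values in a separable Hilbert space $\B$. Suppose that
\begin{equation}\label{kj}
\|k_j(x,y)\|_\B+2^j\|\nabla_{x,y}k_j(x,y)\|_\B\lesssim\K^\kappa_{2^j}(x,y)
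\end{equation}
and $\|\T\|_{L^2(dw)\to L^2_\B(dw)}\lesssim1$. Then $f\mapsto\|\T f\|_\B$ is $(p,W)$-bounded,
with a bound independent of the number of summands.
\end{itemize}
\end{pro}

\begin{pro}\label{pro:nec}
Let $1\le p<\infty$ and let $W$ be a weight. If the operators $H_t$, $t>0$, are uniformly of
weak type $(p,p)$ with respect to $Wdw$, then $W\in A_{p,2}$. If
$\Ri_{e_1},\dots,\Ri_{e_n}$ are of weak type $(p,p)$ with respect to $Wdw$, then
$W\in A_{p,1}$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Proposition~\ref{pro:nec}. For sufficiency,
Proposition~\ref{pro:ker} with $K=0$, $M=0$ and Lemma~\ref{lem:K}(d) below give
$H_*f\lesssim\M_2f$. A multiplier (4) is pointwise dominated by $\|\nu\|H_*f$. So
Proposition~\ref{pro:suff}(a) settles (1) and (4).

In the other cases, Proposition~\ref{pro:ker} and Lemma~\ref{lem:K}(b) give \eqref{kj}, with
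$\kappa=2$ when $M=0$ and $\kappa=1$ otherwise. For (6) we use here that
$V(z,\sqrt t)\simeq V(x,\sqrt t)$ when $|x-z|\le2\sqrt t$, since $dw$ is doubling
(Lemma~\ref{lem:sob}). By Propositions~\ref{pro:L2} and \ref{pro:suff}(b), the operators
$\T^{(l)}$ are $(p,W)$-bounded uniformly in $l$ for $W\in A_{p,\kappa}$.

As $l\to\infty$, the functions $\|\T^{(l)}f\|_\B$ increase to $g_{K,M}(f)$ in case (2), and to
a function dominating $cS_{K,M}(f)$ in case (6). In cases (3) and (5), for $f\in L^2(dw)$,
Plancherel's theorem shows that $\T^{(l)}f$ tends in $L^2(dw)$ to the operator in question
applied to $f$, hence a.e.\ along a subsequence. Fatou's lemma, applied to level sets when
$p=1$, completes the proof.
\end{proof}

The next example compares the classes of weights.

\begin{ex}
Let $R\neq\emptyset$, fix $x_0$ with $\delta(x_0)>0$, and put
$W_b(x)=\min(1,|x-x_0|)^b$ for $b>-n$. Since $w\simeq1$ near $x_0$ and $dw$ is doubling,
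\[
\av{W_b}_{B(x,r)}\simeq\min(1,r+|x-x_0|)^b.
\]
Hence $W_b\in A_p$ exactly when $b<n(p-1)$, or $b\le0$ if $p=1$. The two masses in
\eqref{refl} are comparable unless $r$ is small and $x$ is close to $x_0$ or
$\sigma_\alpha x_0$. In that case $|\alpha(x)|\simeq1$ and the ratio of the masses is at most
$Cr^{-|b|}$, and this order is attained at one of the two points. Therefore
\[
W_b\in A_{p,\kappa}\iff W_b\in A_p\ \text{ and }\ |b|\le\kappa p.
\]
For $b\ne0$ the weight $W_b$ is not comparable to an invariant one. Taking $-1<b<0$, we see
that Theorem~\ref{thm:main} enlarges the class of weights of \cite{CS} for every $n$ and $p$.

If $p=2$ and $n\ge5$, then $W_b\in A_2$ for $|b|<n$. However, $H_*$ is bounded on
$L^2(W_bdw)$ only for $|b|\le4$, and the Riesz transforms are all bounded only for $|b|\le2$.
The value $b=2\kappa$ shows that a weight in $A_{2,\kappa}$ need not belong to any
$A_{q,\kappa}$ with $q<2$, in contrast with the Muckenhoupt classes.
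\end{ex}

\begin{rem}
Necessity is asserted for $H_*$ and for the system of first order Riesz transforms. We do not
claim it for an individual square function, multiplier or higher order Riesz transform.
\end{rem}

\section{$L^2(dw)$-boundedness}\label{sec:L2}

For every $\lambda$, the operators $T_\xi$ preserve $C^\infty$, $C_c^\infty$ and $\Sch$, and
they lower the degree of homogeneous polynomials by one. They satisfy
$T_\xi(f\circ g)=(T_{g\xi}f)\circ g$ and
\begin{equation}\label{leib}
T_\xi(bf)=b\,T_\xi f+(\partial_\xi b)f+\sum_{\alpha\in R_+}\lambda_\alpha\alpha(\xi)\,
\frac{b-b\circ\sigma_\alpha}{\alpha}\,f\circ\sigma_\alpha .
\end{equation}
For $\lambda\ge0$, $f\in C^\infty$ and $\phi\in C_c^\infty$ one also has (see \cite{dJ,Ro})
\begin{equation}\label{parts}
\int(T_\xi f)\,\phi\,dw=-\int f\,T_\xi\phi\,dw.
\end{equation}
This persists for admissible $\lambda$. Indeed, replace $\lambda$ by $\lambda+\zeta$. Both
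sides are holomorphic for $\operatorname{Re}\zeta>0$ and continuous for
$\operatorname{Re}\zeta\ge0$, and they agree for large real $\zeta$. By \eqref{leib} with
radial cutoffs, \eqref{parts} extends to smooth $f,\phi$ for which $f\phi$, $\phi T_\xi f$ and
$fT_\xi\phi$ are $dw$-integrable.

The next proof adapts the arguments used for $\lambda\ge0$ in \cite{dJ,Ro}; the point is that
polynomial growth of $E(x,iz)$ suffices. Its first step is in essence known, see
\cite[Proposition 4.9]{ES}.

\begin{proof}[Proof of Proposition~\ref{pro:D}]
Put $\psi(x)=e^{-|x|^2/2}$. By \cite[Section 6]{Op} and \cite{DJO}, part (a) holds whenever
$\lambda$ is nonsingular, that is, no nonzero homogeneous polynomial $P$ of degree $m\ge1$ is
annihilated by all the $T_j$. (That $E$ is real follows from uniqueness.)

Suppose that $T_jP=0$ for all $j$. Since $\sum_jT_j(x_j\psi)=(N-|x|^2)\psi$, formula
\eqref{parts} and polar coordinates give
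\[
0=\int P\,(N-|x|^2)\psi\,dw=-m\int P\psi\,dw.
\]
For any polynomial $q$ we have $T_j(q\psi)=(T_jq-x_jq)\psi$, so
$\int Px_jq\,\psi\,dw=\int P(T_jq)\psi\,dw$. By induction on the degree, $P$ is orthogonal to
all polynomials in $L^2(\psi\,dw)$. Hence $P=0$, which proves (a).

The equations defining $E$ imply, for real and then for complex $x$,
\begin{equation}\label{radial}
\frac d{ds}E(sx,y)=\langle x,y\rangle E(sx,y)
-\frac1s\sum_{\alpha\in R_+}\lambda_\alpha\big(E(sx,y)-E(sx,\sigma_\alpha y)\big).
\end{equation}
Thus $Y(s)=\sum_g|E(sx,gy)|^2$ satisfies
$Y'\le2(\max_g\operatorname{Re}\langle x,gy\rangle+\gamma/s)Y$. At $s=(1+|x||y|)^{-1}$ we have
$Y\lesssim1$ by (a). Integrating up to $s=1$ gives
\begin{equation}\label{growth}
|E(x,y)|\lesssim(1+|x||y|)^\gamma\exp\big(\max_{g}\operatorname{Re}\langle x,gy\rangle\big),
\qquad x,y\in\CC^n.
\end{equation}
Cauchy's estimates on polydiscs of radius $(1+|z|)^{-1}$ then yield
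\begin{equation}\label{derE}
|\partial_x^ME(x,iz)|\lesssim(1+|z|)^{|M|}(1+|x||z|)^\gamma,\qquad x,z\in\RR.
\end{equation}

Next we verify Dunkl's formula
\begin{equation}\label{gauss}
\int E(x,y)E(x,z)\psi(x)\,dw(x)
=c_\lambda e^{(\langle y,y\rangle+\langle z,z\rangle)/2}E(y,z),\qquad y,z\in\CC^n.
\end{equation}
Let $J(y,z)$ be the left side multiplied by $e^{-(\langle y,y\rangle+\langle z,z\rangle)/2}$.
It is symmetric, and entire by \eqref{growth}. Applying $T_j$ in $y$ inserts the factor
$x_j-y_j$ into the integral. Since
$(x_j-y_j)E(x,y)\psi(x)=-T_j\big(E(\cdot,y)\psi\big)(x)$, formula \eqref{parts} gives
$T_jJ(\cdot,z)=z_jJ(\cdot,z)$. Hence $J(y,z)=J(0,z)E(y,z)$. As $E(y,0)=1$, we get
$J(0,z)=J(z,0)=J(0,0)=c_\lambda$, and \eqref{gauss} follows.

For $f\in\Sch$ we have $D(T_jf)=iz_jDf$ by \eqref{parts}, and $D(x_jf)=iT_jDf$. By
\eqref{derE} and the symmetry of $E$, every derivative of $Df$ is $O((1+|z|)^\gamma)$. The same
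then holds for $z^MDf$, for every $M$, so $Df\in\Sch$.

Put $\check Df(x)=Df(-x)$. The operator $\check DD$ commutes with multiplication by each $x_j$,
and it fixes $\psi$ by \eqref{gauss}. Given $f\in\Sch$ and $u\in\RR$, write
$f=\frac{f(u)}{\psi(u)}\psi+\sum_j(x_j-u_j)f_j$ with $f_j\in\Sch$. It follows that
$\check DDf(u)=f(u)$. Since $\check D$ is the formal adjoint of $D$, part (b) is proved.

Finally, the kernel of $H_t$ is
$c_\lambda^{-2}\int e^{-t|z|^2}E(x,iz)E(y,-iz)\,dw(z)$. Both claims in (c) follow from
\eqref{gauss} after a dilation.
\end{proof}

The following lemma takes the place of positivity of the heat kernel.

\begin{lem}\label{lem:sob}
Uniformly in $x\in\RR$ and $r>0$,
\begin{equation}\label{vol}
V(x,r)\simeq r^n\prod_{\alpha\in R_+}(|\alpha(x)|+r)^{2\lambda_\alpha}.
\end{equation}
Moreover, for a fixed integer $m>n+2\gamma+1$,
\begin{equation}\label{sob}
|f(x)|+|\nabla f(x)|\lesssim V(x,1)^{-1/2}\sum_{|M|\le m}\|T^Mf\|_{L^2(dw)},
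\qquad f\in\Sch,\ x\in\RR.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity we may take $r=1$. It suffices to show that every sequence $(x_\nu)$ in $\RR$
has a subsequence along which both estimates hold uniformly. Constants in this proof may depend
on the sequence.

Pass to a subsequence such that, for each root, either $\alpha(x_\nu)$ is bounded or
$|\alpha(x_\nu)|\to\infty$. The roots of the first kind form a set
$R'=R\cap\operatorname{span}R'$, which is a possibly empty root system. Let $w'$ and $T'_\xi$
correspond to $R'$ and $\lambda|_{R'}$. Write $x_\nu=x'_\nu+p_\nu$ with
$x_\nu'\in\operatorname{span}R'$ and $p_\nu\perp R'$. Then $|x'_\nu|\le L$ for some $L$.
Translation by $p_\nu$ preserves $w'$ and commutes with $T'_\xi$.

Let $B_\nu=B(p_\nu,L+2)$. For large $\nu$ and $\alpha\notin R'$ we have
$|\alpha|\simeq1+|\alpha(x_\nu)|$ on $B_\nu$, where $\alpha$ is viewed as a linear function.
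Hence
\begin{equation}\label{ww}
w\simeq v_\nu w'\ \text{ on }B_\nu,\qquad
v_\nu=\prod_{\alpha\in R_+}(1+|\alpha(x_\nu)|)^{2\lambda_\alpha}.
\end{equation}
In particular $w'$ is integrable on $B(0,L+2)$, so by homogeneity $\lambda|_{R'}$ is
admissible. The function $x\mapsto w'(B(x,1))$ is continuous and positive. Therefore
$V(x_\nu,1)\simeq v_\nu\,w'(B(x'_\nu,1))\simeq v_\nu$, which is \eqref{vol}.

Now apply Proposition~\ref{pro:D} to $R'$, and call the resulting transform $D'$. For
$\phi\in\Sch$ and $|x|\le L$, inversion, \eqref{derE}, the Cauchy--Schwarz inequality and
Plancherel's theorem give
\begin{equation}\label{sob'}
|\phi(x)|+|\nabla\phi(x)|\lesssim\int(1+|z|)^{\gamma+1}|D'\phi(z)|\,dw'(z)
\lesssim\sum_{|M|\le m}\|(T')^M\phi\|_{L^2(dw')}.
\end{equation}
Here we used that $w'$ is homogeneous of degree at most $\gamma$. By translation, the bound by
the last sum also holds at $x=x_\nu$.

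Take $\phi=\chi(\cdot-p_\nu)f$, where $\chi\in C_c^\infty(B(0,L+2))$ equals $1$ on $B(0,L+1)$.
We claim that $(T')^M\phi$ is a sum of boundedly many terms
\[
b\cdot(T^{M'}f)\circ g,\qquad |M'|\le|M|,\quad g\in G,
\]
where $b\in C_c^\infty(B_\nu)$ has each derivative bounded uniformly in $\nu$. This follows by
induction on $|M|$ from \eqref{leib} for $T'$, the $G$-equivariance of $T$, and the identity
\[
T'_\xi u=T_\xi u-\sum_{\alpha\in R_+\setminus R'}\lambda_\alpha\alpha(\xi)\,
\frac{u-u\circ\sigma_\alpha}{\alpha}.
\]
Indeed, the new coefficients are of the same type as $b$. For $b/\alpha$ with
$\alpha\notin R'$ this holds because $|\alpha(y)|\gtrsim1$ on $B_\nu$. For
$(b-b\circ\sigma_\alpha)/\alpha$ with $\alpha\in R'$ it holds because
$\sigma_\alpha B_\nu=B_\nu$ and this quotient equals
$\int_0^1\partial_\alpha b(y-s\alpha(y)\alpha)\,ds$ at $y$.

By the claim, \eqref{ww} and the invariance of $w$, the last sum in \eqref{sob'} is at most
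$Cv_\nu^{-1/2}\sum_{|M|\le m}\|T^Mf\|_{L^2(dw)}$. This is \eqref{sob}.
\end{proof}

By \eqref{vol}, $dw$ is doubling. Like every doubling measure on $\RR$, it is then also
reverse doubling:
\begin{equation}\label{doub}
L^{c}\,V(x,r)\lesssim V(x,Lr)\lesssim L^C\,V(x,r),\qquad L\ge1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:L2}]
The operator $Q_t$ is the multiplier with symbol $(-t|z|^2)^K(i\sqrt t\,z)^Me^{-t|z|^2}$. Since
$K+|M|>0$, the norms of this symbol in $L^1(dt/t)$ and $L^2(dt/t)$ are bounded uniformly in
$z$. Plancherel's theorem settles (2), (3) and (5). Case (6) reduces to (2) by Fubini's
theorem, because $\int\varphi((x-z)/\sqrt t)^2\,dw(x)\lesssim V(z,\sqrt t)$.
\end{proof}

\section{Kernel estimates}\label{sec:ker}

We begin with the properties of $\Lambda_g$. Abbreviate $\Lambda_g(x)=\Lambda_g(x,1)$, so that
$\Lambda_g(x,r)=\Lambda_g(x/r)$. This is a nondecreasing function of $r$. The key point of the
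next lemma is (e), where the loss depends only on $|x-gx|$, however large $|\alpha(x)|$ may be.

\begin{lem}\label{lem:L}
For $g,u\in G$, $\alpha\in R$ and $x,y\in\RR$:
\begin{itemize}
\item[(a)] $\Lambda_{g^{-1}}(x)=\Lambda_g(x)=\Lambda_{ugu^{-1}}(ux)$, and both
$\Lambda_u(x)\Lambda_g(x)$ and $\Lambda_u(gx)\Lambda_g(x)$ are at most $\Lambda_{ug}(x)$;
\item[(b)] $\Lambda_g(y)\lesssim(1+|x-y|)^{|G|}\Lambda_g(x)$;
\item[(c)] $\Lambda_g(x,\rho)\lesssim(\rho/r)\Lambda_g(x,r)$ if $0<\rho\le r\le2|x-gx|$;
\item[(d)] $(1+|x-gx|)^{-n}\lesssim\Lambda_g(x)\lesssim(1+|x-gx|)^{-1}$;
\item[(e)] $\Lambda_{\sigma_\alpha g}(x)\lesssim(1+|x-gx|)\Lambda_g(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), reverse, conjugate and concatenate factorizations. The last claim uses
$\Lambda_u(gx)=\Lambda_{g^{-1}ug}(x)$ and $ug=g(g^{-1}ug)$. For (b), compare the factors of an
optimal factorization at $y$ with their values at $x$.

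If $g=\sigma_{\alpha_1}\cdots\sigma_{\alpha_l}$, the triangle inequality gives
\begin{equation}\label{tri}
|x-gx|\le\sqrt2\,\sum_i|\alpha_i(x)|.
\end{equation}
This proves the upper bound in (d). In (c) it shows that an optimal factorization for
$(x,\rho)$ contains a root with $|\alpha_i(x)|\gtrsim r$. For this root
$(1+|\alpha_i(x)|/\rho)^{-1}\lesssim(\rho/r)(1+|\alpha_i(x)|/r)^{-1}$, and the other factors
are monotone. So (c) holds.

Next we show that
\begin{equation}\label{carter}
\Lambda_v(x)\gtrsim(1+|x-vx|)^{-\rank(v-I)},\qquad v\in G,
\end{equation}
which contains the lower bound in (d). We use a fact going back to Carter \cite{Ca}: $v$ is a
product of at most $\rank(v-I)$ reflections whose roots lie in $\ran(v-I)$.

To recall its proof, let $v\ne e$. By \cite[Theorem 1.12]{Hu}, $v$ is a product of reflections
fixing $\ker(v-I)$ pointwise. So some root $\beta$ lies in $\ker(v-I)^\perp=\ran(v-I)$. Write
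$\beta=v\xi-\xi$. As $|v\xi|=|\xi|$, we have $\sigma_\beta v\xi=\xi$. Thus $\sigma_\beta v$
fixes both $\ker(v-I)$ and $\xi$, so $\ran(\sigma_\beta v-I)\subsetneq\ran(v-I)$, and induction
applies.

For any root of the form $\beta=v\xi-\xi$ we have
$|\beta(x)|=|\langle\xi,v^{-1}x-x\rangle|\le|\xi|\,|x-vx|$. There are finitely many pairs
$(v,\beta)$, so \eqref{carter} follows.

To prove (e), take an optimal factorization
$\sigma_\alpha g=\sigma_{\alpha_1}\cdots\sigma_{\alpha_l}$ and put $\alpha_0=\alpha$. Then
$g=\sigma_{\alpha_0}\cdots\sigma_{\alpha_l}$. Let $b=|x-gx|$, let $J$ be the set of indices
$0\le i\le l$ with $|\alpha_i(x)|\le b$, and let $q=l+1-|J|$. Using
$\sigma_\beta\sigma_{\beta'}=\sigma_{\beta'}\sigma_{\sigma_{\beta'}\beta}$, move the factors
with $i\in J$ to the left without changing them. We get $g=uv$, where
$u=\prod_{i\in J}\sigma_{\alpha_i}$ and $v$ is a product of $q$ reflections.

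Then $\rank(v-I)\le q$, and \eqref{tri} gives
$|x-vx|=|ux-gx|\le|ux-x|+b\lesssim b$. By (a) and \eqref{carter},
\[
\Lambda_g(x)\ge\Lambda_u(x)\Lambda_v(x)
\gtrsim\prod_{i=0}^l\big(1+\min(|\alpha_i(x)|,b)\big)^{-1}
\ge\frac{\Lambda_{\sigma_\alpha g}(x)}{1+b}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:K}
Let $\kappa\in\{1,2\}$. Then:
\begin{itemize}
\item[(a)] $\K_r^\kappa(x,y)\lesssim V(x,r)^{-1}(1+|x-y|/r)^{-\kappa}e^{-c\,d(x,y)^2/r^2}$;
\item[(b)] $\K_r^\kappa(y,x)\lesssim\K_r^\kappa(x,y)$, and
$\K_{r'}^\kappa(x',y)\lesssim\K_r^\kappa(x,y)$ if $r'\simeq r$ and $|x-x'|\lesssim r$;
\item[(c)] $\int\K_r^\kappa(x,z)\K_r^\kappa(z,y)\,dw(z)\lesssim\K_r^\kappa(x,y)$;
\item[(d)] $\int\K_r^\kappa(x,y)|f(y)|\,dw(y)\lesssim\M_\kappa f(x)$;
\item[(e)] $\av{\K^\kappa_\rho(\cdot,y)}_{B(x_0,r)}\lesssim(\rho/r)\,\K_r^\kappa(x_0,y)$
if $\rho\le r$ and $|y-x_0|\ge2r$.
\end{itemize}
\end{lem}

\begin{proof}
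By scaling let $r=1$. Lemma~\ref{lem:L}(b) and \eqref{doub} give
\begin{gather}
\frac{\Lambda_g(x')^\kappa}{V(x',1)}\lesssim(1+|x-x'|)^C\,\frac{\Lambda_g(x)^\kappa}{V(x,1)},
\label{slow}\\
\int e^{-c|x-z|^2/\rho^2}\Big(\frac1{V(x,\rho)}+\frac1{V(z,\rho)}\Big)dw(z)\lesssim1.
\label{gint}
\end{gather}
Polynomial factors will be absorbed into Gaussians by decreasing $c$. Recall also that
$V(gx,r)=V(x,r)$.

Part (a) follows from Lemma~\ref{lem:L}(d) and $1+|x-y|\le(1+|x-gx|)(1+|gx-y|)$. The second
claim in (b) follows from \eqref{slow}, \eqref{doub} and
$\Lambda_g(x,r')\simeq\Lambda_g(x)$. For the first claim, apply \eqref{slow} to the points $y$
and $g^{-1}x$, and use $\Lambda_g(g^{-1}x)=\Lambda_{g^{-1}}(x)$.

In (c), consider the term $g$ of the first factor and the term $u$ of the second. By
\eqref{slow}, we may replace $\Lambda_u(z)^\kappa/V(z,1)$ by $\Lambda_u(gx)^\kappa/V(x,1)$.
We have $\Lambda_u(gx)\Lambda_g(x)\le\Lambda_{ug}(x)$ and $|ugx-y|\le|gx-z|+|uz-y|$. So by
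\eqref{gint} the integral is bounded by the term $ug$ of $\K^\kappa_1(x,y)$.

For (d), split the term $g$ into dyadic annuli around $gx$. Then use \eqref{doub} and the
monotonicity of $\Lambda_g(x,\cdot)$.

In (e), let $x\in B(x_0,1)$ and $g\in G$. Since $|x-y|\ge1$, either $|x-gx|\ge1/2$ or
$|gx-y|\ge1/2$. Use Lemma~\ref{lem:L}(c) in the first case, and
$e^{-c|gx-y|^2/(3\rho^2)}\lesssim\rho$ in the second. In both cases
\[
\Lambda_g(x,\rho)^\kappa e^{-c|gx-y|^2/\rho^2}\lesssim
\rho\,\Lambda_g(x_0)^\kappa e^{-c|gx_0-y|^2/6}\,e^{-c|gx-y|^2/(3\rho^2)}.
\]
Divide by $V(x,\rho)$, average in $x$ and apply \eqref{gint}.
\end{proof}

\begin{lem}\label{lem:upper}
For $x,y\in\RR$, $t>0$ and $1\le j\le n$,
\begin{gather}
|h_t(x,y)|+\sqrt t\,|\nabla_{x,y}h_t(x,y)|+t\,|\partial_th_t(x,y)|
\lesssim\K^2_{\sqrt t}(x,y),\label{up2}\\
\sqrt t\,|T_{j,x}h_t(x,y)|\lesssim\K^1_{\sqrt t}(x,y).\label{up1}
\end{gather}
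\end{lem}

\begin{proof}
By scaling we may take $t=1/4$. By symmetry and Lemma~\ref{lem:K}(b) we may omit $\nabla_y$.
Every pair of points has the form $(x,gy)$ with $g\in G$ and $|x-y|=d(x,y)$. Fix such $x,y$,
and put
\[
d=|x-y|,\qquad a_g=|x-gy|^2\ge d^2,\qquad\theta_g=\Lambda_g(x)^2,\qquad
F_g(s)=s^{-n/2}h_{1/(4s)}(x,gy).
\]
Since $|x-gx|\le|x-gy|+d\le2\sqrt{a_g}$, Lemma~\ref{lem:L}(d),(e) give
\begin{equation}\label{theta}
(1+a_g)^{-n}\lesssim\theta_g,\qquad\theta_{\sigma_\alpha g}\lesssim(1+a_g)\theta_g.
\end{equation}
By \eqref{heat} and \eqref{radial}, each of the vectors $Z=F$, $Z=\partial_{x_j}F$, $Z=F'$ in
$\mathbb R^G$ satisfies
\begin{equation}\label{ode}
Z_g'=-a_gZ_g+\frac1s\sum_{\alpha\in R_+}\lambda_\alpha Z_{\sigma_\alpha g}+P_g,
\end{equation}
where, respectively,
\begin{equation}\label{P}
P_g=0,\qquad P_g=-2(x-gy)_jF_g,\qquad
P_g=-\frac1{s^2}\sum_{\alpha\in R_+}\lambda_\alpha F_{\sigma_\alpha g}.
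\end{equation}

\textbf{Step 1: decay in the orbit distance.} Apply \eqref{sob} to $H_t\phi$ and
$\partial_tH_t\phi$ at $t=1$, with $\phi\in\Sch$. By Plancherel's theorem and duality, at $t=1$
the functions $h_t(x,\cdot)$, $\nabla_xh_t(x,\cdot)$ and $\partial_th_t(x,\cdot)$ have
$L^2(dw)$ norms at most $CV(x,1)^{-1/2}$.

Put $Y=|F|^2+|\nabla_xF|^2+|F'|^2$. The identity
$h_{t+1}(x,y)=\int h_t(x,z)h_1(y,z)\,dw(z)$ and the Cauchy--Schwarz inequality give
\[
Y(1/8)\lesssim V(x,1)^{-1}V(y,1)^{-1}\lesssim(1+d)^CV(x,1)^{-2}.
\]
On $[1/8,1]$ we have $2|P_gZ_g|\le(1+a_g)Z_g^2+C|F|^2$ in all cases of \eqref{P}. So
\eqref{ode} implies $Y'\le(C-d^2)Y$ there. Consequently, for each of our vectors $Z$,
\begin{equation}\label{A}
|Z(s)|\lesssim A:=V(x,1)^{-1}e^{-d^2/20},\qquad1/4\le s\le1.
\end{equation}

\textbf{Step 2: iteration along the orbit.} Fix $1/4\le s_0<s_1\le1$. We claim that if
$|P_g|\lesssim A(1+a_g)\theta_g$ on $[s_0,1]$ for all $g$, then $|Z_g|\lesssim A\theta_g$ on
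$[s_1,1]$ for all $g$.

Let $l=n|G|$ and $\eta=(s_1-s_0)/l$, and let $m_g^i$ be the maximum of $|Z_g|$ on
$[s_0+i\eta,1]$. Duhamel's formula reads
\begin{equation}\label{duh}
Z_g(s)=e^{-\eta a_g}Z_g(s-\eta)+\int_{s-\eta}^se^{-a_g(s-u)}
\Big(\frac1u\sum_{\alpha\in R_+}\lambda_\alpha Z_{\sigma_\alpha g}(u)+P_g(u)\Big)du.
\end{equation}
Here $e^{-\eta a_g}\lesssim\theta_g$ by \eqref{theta}, and the integral of $e^{-a_g(s-u)}$ is
at most $C/(1+a_g)$. Hence
\[
m_g^i\lesssim A\theta_g+(1+a_g)^{-1}\max_{\alpha}m^{i-1}_{\sigma_\alpha g},\qquad1\le i\le l.
\]
If $R=\emptyset$ the last term is absent and the claim is proved. Otherwise iterate $l$ times
and use $m^0_g\lesssim A$. We obtain elements $g_0=g,g_1,\dots,g_l$, each a reflection times
the previous one, such that
\[
m_g^l\lesssim A\sum_{i<l}\pi_i\theta_{g_i}+A\pi_l,\qquad
\pi_i=\prod_{k<i}(1+a_{g_k})^{-1}.
\]
The second inequality in \eqref{theta} gives $\pi_i\theta_{g_i}\lesssim\theta_g$. Some element
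of $G$ occurs at least $n$ times among $g_0,\dots,g_{l-1}$. If $g_i$ is its first occurrence,
then
\[
\pi_l\le\pi_i(1+a_{g_i})^{-n}\lesssim\pi_i\theta_{g_i}\lesssim\theta_g.
\]
This proves the claim.

\textbf{Step 3: conclusion.} Apply Step 2 to $Z=F$ with $s_0=1/4$ and $s_1=1/2$. It gives
\begin{equation}\label{Fg}
|F_g(s)|\lesssim A\theta_g,\qquad1/2\le s\le1.
\end{equation}
By \eqref{Fg} and \eqref{theta}, the other two terms in \eqref{P} satisfy the hypothesis of
Step 2 with $s_0=1/2$. Hence $|\nabla_xF_g(1)|+|F_g'(1)|\lesssim A\theta_g$. Since $|gx-gy|=d$,
we have $A\theta_g\le\K^2_1(x,gy)$, and \eqref{up2} follows.

Finally, \eqref{heat} and \eqref{leib} give, for all points $x,y$,
\begin{equation}\label{Th}
T_{j,x}h_t(x,y)=\frac{y_j-x_j}{2t}\,h_t(x,y).
\end{equation}
By Lemma~\ref{lem:L}(d), $|x-gy|\le|x-gx|+d\lesssim(1+d)\Lambda_g(x)^{-1}$. So \eqref{Fg}
implies \eqref{up1}.
\end{proof}

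\begin{proof}[Proof of Proposition~\ref{pro:ker}]
Let $\tau=t/(K+|M|+2)$. Comparing symbols, we see that
\[
\partial_t^KT^MH_t=H_\tau\,(\partial_\tau H_\tau)^K\,
(T_1H_\tau)^{M_1}\cdots(T_nH_\tau)^{M_n}\,H_\tau .
\]
Thus $q_t$ is, up to the factor $t^{K+|M|/2}$, an iterated integral of kernels estimated in
Lemma~\ref{lem:upper}. A derivative in $x$ or $y$ falls on the first or the last kernel;
differentiation under the integral is justified by Lemma~\ref{lem:K}(b). Now apply
Lemma~\ref{lem:K}(c) repeatedly, using $\K^2_r\le\K_r^1$ if $M\ne0$, and then
Lemma~\ref{lem:K}(b).
\end{proof}

For the necessity part we need lower bounds at two kinds of points.

\begin{lem}\label{lem:lower}
For all $x\in\RR$ and $t>0$,
\begin{equation}\label{low1}
h_t(x,x)\simeq V(x,\sqrt t)^{-1}.
\end{equation}
There is $L_0\ge2$ such that, for $\alpha\in R$ and $\delta(x)\ge L_0\sqrt t$,
\begin{equation}\label{low2}
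\sgn(\lambda_\alpha)\,h_t(x,\sigma_\alpha x)\simeq\frac{t}{\alpha(x)^2\,V(x,\sqrt t)}.
\end{equation}
\end{lem}

\begin{proof}
The upper bound in \eqref{low1} is contained in \eqref{up2}. By \eqref{up2} and \eqref{gint},
there is $L$ such that $\int_{d(x,y)>L\sqrt t}|h_t(x,y)|\,dw(y)\le1/2$. Since
$\int h_t(x,y)\,dw(y)=1$, the Cauchy--Schwarz inequality gives
\[
\tfrac14\le|G|\,V(x,L\sqrt t)\int h_t(x,y)^2\,dw(y)=|G|\,V(x,L\sqrt t)\,h_{2t}(x,x).
\]
This proves \eqref{low1}.

For \eqref{low2}, take $t=1/4$ and use the notation of the proof of Lemma~\ref{lem:upper} with
$y=x$. Write $V=V(x,1)$ and assume $\delta(x)\ge1$. On $[1/2,1]$ we have $F_e\simeq1/V$ by
\eqref{low1}. For $g\neq e$ we have $\Lambda_g(x)\le1/\delta(x)$, so
$|F_g|\lesssim\delta(x)^{-2}/V$ by \eqref{Fg}. Apply \eqref{duh} with $Z=F$,
$g=\sigma_\alpha$, $s=1$ and $\eta=1/2$. Then $a_g=2\alpha(x)^2$ and
\[
F_{\sigma_\alpha}(1)=\lambda_\alpha\int_{1/2}^1e^{-a_g(1-u)}F_e(u)\,\frac{du}u
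+O\Big(\frac1{\delta(x)^2\,a_gV}\Big).
\]
The integral is comparable to $1/(a_gV)$. As $\lambda_\alpha\ne0$, the first term dominates
when $\delta(x)$ is large.
\end{proof}

\section{Weighted estimates}\label{sec:w}

Let $\M$ and $\M^W$ be the uncentered Hardy--Littlewood maximal operators with respect to $dw$
and $Wdw$. We use the following standard properties of a weight $W\in A_p$ over a doubling
measure, see \cite[Chapter I]{ST}. The measure $Wdw$ is doubling, so $\M^W$ is
$(p,W)$-bounded. The operator $\M$ is bounded on $L^q(Wdw)$ for $q\ge p$, $q>1$. The weight $W$
satisfies a reverse H\"older inequality. If $p>1$, so does $U=W^{1-p'}$, and
$\av W_B\av U_B^{p-1}\lesssim1$.

\begin{proof}[Proof of Proposition~\ref{pro:suff}; part \emph{(a)}]
Let $B=B(x,r)$, $g\in G$ and $\Lambda=\Lambda_g(x,r)$. Take an optimal factorization of $g$,
with partial products $g_i=\sigma_{\alpha_1}\cdots\sigma_{\alpha_i}$. For $\beta=g_i\alpha_i$
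we have $g_{i-1}B=\sigma_\beta g_iB$ and $\beta(g_ix)=\alpha_i(x)$. Repeated use of
\eqref{refl} therefore gives
\begin{equation}\label{chain}
\Lambda^{\kappa p}\,W(B)\lesssim W(gB).
\end{equation}
Put $f_g=(|f|W^{1/p})\circ g$, so that $\|f_g\|_{L^p(dw)}=\|f\|_{L^p(Wdw)}$.

If $p=1$, then \eqref{Ap} and \eqref{chain} give
\[
\Lambda^\kappa\av{|f|}_{gB}\lesssim\frac1{W(B)}\int_Bf_g\,dw\le\M^W(f_g/W)(x),
\]
and the weak type estimate follows.

Let $p>1$. By the reverse H\"older inequality for $U$, there is $1<q<p$ with
\[
\av{W^{-q'/p}}_{gB}^{1/q'}\lesssim\av U_{gB}^{1/p'}\lesssim\av W_{gB}^{-1/p}.
\]
Put $\tilde f_g=(\M f_g^q)^{1/q}$. H\"older's inequality and \eqref{chain} give
\[
\Lambda^\kappa\av{|f|}_{gB}\lesssim\Lambda^\kappa\av W_{gB}^{-1/p}\av{f_g^q}_B^{1/q}
\lesssim\av W_B^{-1/p}\inf_B\tilde f_g.
\]
By Jensen's inequality, $\av W_B\lesssim\av U_B^{1-p}\le\av{W^{1/p'}}_B^{p'}$. Hence
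$\av W_B^{-1/p}\lesssim\av{W^{1/p'}}_B/\av W_B$, and
\[
\Lambda^\kappa\av{|f|}_{gB}\lesssim\frac1{W(B)}\int_B\tilde f_g\,W^{1/p'}dw
\le\M^W\big(\tilde f_gW^{-1/p}\big)(x).
\]
The $L^p(Wdw)$ norm of the right side is at most
$C\|\tilde f_g\|_{L^p(dw)}\lesssim\|f\|_{L^p(Wdw)}$.
\end{proof}

In part (b), Step 1 is the Calder\'on--Zygmund argument on orbits due to Amri and Sifi
\cite{AS}. Steps 2 and 3 follow the sharp function method as used in \cite{AP}.

\begin{proof}[Proof of Proposition~\ref{pro:suff}; part \emph{(b)}]
We write $\|\cdot\|$ for the norm of $\B$.

\textbf{Step 1: unweighted weak type $(1,1)$.} Let $|y-y_0|\le r$. Then
\[
\int_{d(x,y_0)>2r}\|k_j(x,y)-k_j(x,y_0)\|\,dw(x)\lesssim\min(r2^{-j},2^j/r).
\]
This follows from Lemma~\ref{lem:K}(a),(b) and \eqref{gint}. For $2^j\ge r$ use the gradient
bound in \eqref{kj}. For $2^j<r$ estimate the two terms separately, noting that $d(x,y)>r$.

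The sum over $j$ is bounded, and the set $\{x:d(x,y_0)\le2r\}$ has measure at most
$|G|\,V(y_0,2r)$. The usual Calder\'on--Zygmund decomposition, with these sets in place of the
dilated cubes, now shows that $\T$ is of weak type $(1,1)$ with respect to $dw$.

\textbf{Step 2: a pointwise estimate.} Let $f\in L^p(Wdw)$ and $u=\|\T f\|^{1/2}$. Define
$\M^\#u(x)=\sup_{B\ni x}\inf_{a\in\mathbb R}\av{|u-a|}_B$. We claim that
\begin{equation}\label{sharp}
\M^\#u\lesssim(\M_\kappa f)^{1/2}.
\end{equation}
By doubling, at a point $x_0$ it is enough to consider balls $B=B(x_0,r)$. Write $f=f_1+f_2$
with $f_1=f\chi_{B(x_0,2r)}$. Step 1 and Kolmogorov's inequality give
\[
\av{\|\T f_1\|^{1/2}}_B^2\lesssim\av{|f|}_{B(x_0,2r)}\le\M_\kappa f(x_0).
\]
For $2^j\ge r$ and $x\in B$, the gradient bound and Lemma~\ref{lem:K}(b),(d) give
\[
\|\T_jf_2(x)-\T_jf_2(x_0)\|\lesssim r2^{-j}\,\M_\kappa f(x_0).
\]
For $2^j<r$, Fubini's theorem and Lemma~\ref{lem:K}(e),(d) give
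\[
\av{\|\T_jf_2\|}_B\lesssim2^jr^{-1}\,\M_\kappa f(x_0).
\]
Let $b=\sum_{2^j\ge r}\T_jf_2(x_0)$. Then $|u-\|b\|^{1/2}|\le\|\T f-b\|^{1/2}$. Summing the
estimates above and using Jensen's inequality, we obtain \eqref{sharp}.

\textbf{Step 3: conclusion.} Let $X=L^{2p}(Wdw)$ if $p>1$, and $X=L^{2,\infty}(Wdw)$ if $p=1$.
Since $\T$ is a finite sum, Lemma~\ref{lem:K}(d) and part (a) show that $u\in X$. The dyadic
maximal operator $\M^d$ with respect to $dw$ is bounded on $X$ (by interpolation if $p=1$).
Hence $\M^du\in X$.

We use the Fefferman--Stein inequality (cf.\ \cite[Chapters 6 and 7]{Duo})
\[
W\big(\{\M^du>2\tau,\ \M^\#u\le\eps\tau\}\big)\le C\eps^{c}\,W\big(\{\M^du>\tau\}\big),
\qquad\tau>0,\ 0<\eps<1.
\]
Its usual proof applies to $dw$. The set $\{\M^du>\tau\}$ has finite $W$-measure, so it is a
union of maximal dyadic cubes $Q$. The average of $u$ over the parent of $Q$ is at most $\tau$.
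By the weak type of $\M^d$ and doubling, the set on the left meets $Q$ in $w$-measure at most
$C\eps\,w(Q)$. The reverse H\"older inequality for $W$ then gives the stated bound.

Choose $\eps$ small and absorb the finite term $\|\M^du\|_X$. We get
$\|u\|_X\le\|\M^du\|_X\lesssim\|\M^\#u\|_X$. Together with \eqref{sharp} and part (a), this
proves (b).
\end{proof}

Two observations prepare the proof of necessity. First, suppose that an operator of weak type
$(p,p)$ with respect to $Wdw$ is given on a product of balls $B\times B'$ by a real kernel of
constant sign, with modulus at least $\theta/w(B')$. Then for bounded $f\ge0$ supported in $B'$,
\begin{equation}\label{test}
\theta^p\av f_{B'}^p\,W(B)\lesssim\int_{B'}f^p\,W\,dw,
\end{equation}
because the image of $f$ has modulus at least $\theta\av f_{B'}$ on $B$. Second, only balls far
from the walls matter in \eqref{refl}.

\begin{lem}\label{lem:far}
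Let $W\in A_p$ and $L\ge1$. If \eqref{refl} holds whenever $\delta(x)\ge Lr$, then
$W\in A_{p,\kappa}$.
\end{lem}

\begin{proof}
Fix $\xi$ with $\delta(\xi)\ge1$. Given $x$ and $r$, choose $g\in G$ such that $g\xi$ and $x$
lie in the same closed Weyl chamber, and put $x'=x+Lr\,g\xi$. Then $\delta(x')\ge Lr$ and
$|x-x'|\lesssim r$. As $Wdw$ is doubling, \eqref{refl} for $(x',r)$ implies \eqref{refl} for
$(x,r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nec}; the case of $H_t$]
By \eqref{up2} and Lemma~\ref{lem:K}(a),
\begin{equation}\label{simple}
|h_t(x,y)|+\sqrt t\,|\nabla_{x,y}h_t(x,y)|\lesssim\frac{t}{(t+|x-y|^2)\,V(x,\sqrt t)}.
\end{equation}
Let $B=B(x,r)$ and $\sqrt t=r/\eps$, where $\eps>0$ is a small fixed constant. By \eqref{low1}
and \eqref{simple}, $h_t\gtrsim1/w(B)$ on $B\times B$. So \eqref{test} gives \eqref{Ap}, and
$W\in A_p$.

Now let $\delta(x)\ge L_0r/\eps$. By \eqref{low2} and \eqref{simple}, $h_t$ has constant sign
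on $\sigma_\alpha B\times B$, and $|h_t|\gtrsim r^2\alpha(x)^{-2}/w(B)$ there. With $f=\chi_B$,
\eqref{test} gives $W(\sigma_\alpha B)\lesssim(|\alpha(x)|/r)^{2p}W(B)$. By
Lemma~\ref{lem:far}, $W\in A_{p,2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nec}; the case of the Riesz transforms]
For $d=d(x,y)>0$, \eqref{doub} gives
$\int_0^\infty V(x,r)^{-1}e^{-cd^2/r^2}\,dr/r\lesssim V(x,d)^{-1}$. By
Proposition~\ref{pro:ker}, \eqref{Th} and dominated convergence, the vector
$(\Ri_{e_j})_j$ is given between sets at positive orbit distance by the antisymmetric kernel
\[
\Ri(x,y)=\frac{y-x}{2\sqrt\pi}\int_0^\infty h_t(x,y)\,\frac{dt}{t^{3/2}}.
\]
The same proposition and Lemma~\ref{lem:K}(a) give
\begin{equation}\label{gradR}
|\nabla_{x,y}\Ri(x,y)|\lesssim\frac1{|x-y|\,V(x,d)};
\end{equation}
compare \cite{HLLW} for $\lambda\ge0$.

Suppose that a pair $(x,y)$ satisfies
\begin{equation}\label{good}
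|\Ri(x,y)|\gtrsim\frac d{|x-y|\,V(x,d)}.
\end{equation}
Put $B=B(x,\eps d)$ and $B'=B(y,\eps d)$, where $\eps>0$ is small depending on the constant in
\eqref{good}. By \eqref{gradR}, one component of $\Ri$ keeps its sign and this lower bound on
$B\times B'$, and by antisymmetry also on $B'\times B$. Thus \eqref{test} holds with
$\theta\simeq d/|x-y|$, for both orders of the two balls.

We find such pairs on rays. Given $z\ne0$, $g\in G$ and $\rho>0$, define $\mu>1$ by
$(\mu-\mu^{-1})|z|=\rho$, and put $x=\mu^{-1}z$, $y=\mu gz$. Then $d(x,y)=\rho$ and
$|x-z|+|y-gz|=\rho$. Since $E(x,y/(2t))=E(z,gz/(2t))$, formula \eqref{heat} gives
\[
\Ri(x,y)=\frac{y-x}{2\sqrt\pi}\,\Psi(\rho),\qquad
\Psi(\rho)=\int_0^\infty h_t(z,gz)\,e^{-\rho^2/(4t)}\,\frac{dt}{t^{3/2}}.
\]

\textbf{Case 1: $g=e$.} By \eqref{low1} the integrand is positive and
$\Psi(\rho)\gtrsim\rho^{-1}V(z,\rho)^{-1}$. As $|x-y|=\rho$, \eqref{good} holds. Applying
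\eqref{test} in both orders, we get
\[
W(B)\lesssim W(B'),\qquad\av f_B^p\,W(B')\lesssim\int_Bf^p\,W\,dw.
\]
So \eqref{Ap} holds for $B=B(x,\eps\rho)$. Every $x\neq0$ and $\rho>0$ occur here: take
$z=\mu x$ with $\mu^2=1+\rho/|x|$. A ball centered at $0$ lies in a ball of twice the radius
with a different center. Hence $W\in A_p$.

\textbf{Case 2: $g=\sigma_\alpha$.} Let $\delta(z)\ge L\rho$, where $L\ge2L_0$ will be chosen
below. We do not know the sign of $h_t(z,\sigma_\alpha z)$ for large $t$, so we consider the
difference
\[
\Psi(\rho)-\Psi(2\rho)=\int_0^\infty h_t(z,\sigma_\alpha z)
\big(e^{-\rho^2/(4t)}-e^{-\rho^2/t}\big)\frac{dt}{t^{3/2}}.
\]
Put $t_0=(L\rho/L_0)^2\ge4\rho^2$ and $\Theta=\rho\,\alpha(z)^{-2}V(z,\rho)^{-1}$. By
\eqref{low2}, the integrand has constant sign on $(0,t_0]$, and the interval
$[\rho^2,4\rho^2]$ contributes at least $c\Theta$ in modulus. By \eqref{simple}, the integral
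over $(t_0,\infty)$ has modulus at most
\[
C\int_{t_0}^\infty\frac{t}{\alpha(z)^2V(z,\rho)}\,\frac{\rho^2}t\,\frac{dt}{t^{3/2}}
=\frac{2CL_0}L\,\Theta.
\]
The constants $c$ and $C$ do not depend on $L$. Fix $L$ large. Then
$|\Psi(\rho')|\gtrsim\Theta$ for $\rho'=\rho$ or for $\rho'=2\rho$.

The pair $(x,y)$ corresponding to $\rho'$ has $|x-y|\simeq|\alpha(z)|$, so it satisfies
\eqref{good}. Therefore \eqref{test} gives $W(B')\lesssim(|\alpha(z)|/\rho)^p\,W(B)$. By Case 1
the measure $Wdw$ is doubling, so $W(B)\simeq W(B(z,\rho))$ and
$W(B')\simeq W(B(\sigma_\alpha z,\rho))$. This is \eqref{refl} with $\kappa=1$ for
$\delta(z)\ge L\rho$. By Lemma~\ref{lem:far}, $W\in A_{p,1}$.
\end{proof}

\end{document}
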